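# Exact amplitude death thresholds and the optimal gradient coupling in arrays of nonidentical oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study amplitude death in $N$ Landau–Stuart oscillators with diffusive coupling $\epsilon$, gradient coupling $r$ and equally spaced frequencies. Its boundary had been derived only for $N=3,4$. For a ring of any size with $r\ge\epsilon$, we prove that death is equivalent to $\epsilon>1/2$ and one explicit polynomial inequality. A strong gradient always revives an odd ring, but never revives an even ring whose frequency step is at least $2\sqrt{4\epsilon-1}$. In long arrays the gradients that give death form a single interval, whose ends we determine. As $N\to\infty$, the optimal gradient of the ring tends to $\sqrt{\epsilon-1/4}$. The limiting frequency spread needed there tends to $9$ as $\epsilon\to\infty$, whereas one-way coupling needs about $\sqrt{48\epsilon}$. For a chain with fixed ends, the critical gradient is exactly $1/[2\sin(\pi/(N+1))]$.

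## I. Introduction

Interaction can bring self-sustained oscillators to rest. This collective effect, amplitude death (AD), occurs in physical, chemical and biological systems [1]. When it is caused by frequency mismatch, analytic conditions are known for pairs and for all-to-all coupling [2]. In locally coupled arrays the spatial arrangement of the frequencies also matters, and much of what is known comes from simulation [3].

Gradient coupling gives the two neighbors of an oscillator unequal weights. It reduces delay-induced AD [4], but its effect on mismatch-induced AD is more complicated. Liu, Xiao, Li, Wu and Lu [5] found numerically that it enlarges the AD domain of a chain up to a critical value that grows linearly with $N$. In a ring they found an enlargement followed by a contraction, and hence an optimal gradient. They derived the boundaries for chains with $N=3,4$ and for the ring with $N=4$. Ryu et al. [6] later studied rings with random frequencies and reported that one-way coupling needs a smaller frequency spread than symmetric coupling. They also matched a boundary curve to their numerical diagrams.

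Can the AD boundary be found for arbitrary $N$? Do the gradients that give AD form one interval, and which of them is best? We answer the first question for rings with $r\ge\epsilon$ (Theorem 3), and the other two for long arrays (Theorems 2, 4 and 5). To our knowledge these results are new. We use the imaginary gauge transformation and the logarithmic potential method from the theory of asymmetric hopping [7], classical Bessel identities [8], and the comb representation of polynomials [9].

## II. Model and characteristic polynomials

For $N\ge3$, $\epsilon>0$ and $r\ge0$, consider

$$\dot z_j=(1+i\omega_j-|z_j|^2)z_j+(\epsilon+r)(z_{j+1}-z_j)+(\epsilon-r)(z_{j-1}-z_j),\tag{1}$$

with $\omega_j=\omega_1+(j-1)\delta$ and $\delta>0$. The *ring* has $z_0=z_N$ and $z_{N+1}=z_1$. The *chain* has $z_0=z_{N+1}=0$. As in Ref. [5], AD means that all eigenvalues of the linearization at $z=0$ have negative real part.

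The chain gives exactly the matrix analyzed in Ref. [5] under the name no-flux. Literal reflecting ends give a different matrix, for which no gradient produces AD at all $\delta>0$, because at $\delta=0$ the uniform mode grows at rate $1$.

Put

$$p=\epsilon+r,\quad q=\epsilon-r,\quad s=pq,\quad a=2\epsilon-1,\quad \sigma=2\sqrt{\max(s,0)}.$$

After removing the mean frequency, the linearization is $M-a$, where

$$M_{jj}=i\delta\left(j-\tfrac{N+1}{2}\right),\qquad M_{j,j+1}=p,\qquad M_{j,j-1}=q.$$

Thus AD means $\operatorname{Re}\mu<a$ for every eigenvalue $\mu$ of $M$. Since $\operatorname{tr}M=0$, it requires $a>0$.

Define the real polynomials

$$\Pi_m(\mu)=\prod_{j=1}^m\left[\mu-i\delta\left(j-\tfrac{m+1}{2}\right)\right],\qquad \Pi_{m+2}=\left[\mu^2+\tfrac{(m+1)^2\delta^2}{4}\right]\Pi_m,\tag{2}$$

with $\Pi_0=1$. The diagonal of $M$ is an arithmetic progression, so for the chain $\det(\mu-M)$ is a Lommel polynomial [8, §9.61]:

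$$D_N=\sum_{0\le k\le N/2}\binom{N-k}{k}(-s)^k\,\Pi_{N-2k}.\tag{3}$$

For the ring, expansion in the corner entries gives the determinant $P_N=F_N-p^N-q^N$, where

$$F_N=D_N-sD_{N-2}=\sum_{0\le k\le N/2}c_{N,k}(-s)^k\,\Pi_{N-2k},\qquad c_{N,k}=\frac{N}{N-k}\binom{N-k}{k}.\tag{4}$$

At $\delta=0$ the ring has the eigenvalue $2\epsilon$. This evaluates $p^N+q^N$ and gives

$$P_N(\mu)=\sum_{0\le k<N/2}c_{N,k}(r^2-\epsilon^2)^k\left[\Pi_{N-2k}(\mu)-(2\epsilon)^{N-2k}\right].\tag{5}$$

Finally, let $\tilde M$ be the ring matrix with $p,q$ replaced by $\sqrt s\,e^{\pm i\pi/2N}$. Its characteristic polynomial is $F_N$. Its off-diagonal part is $\sqrt s$ times a Hermitian matrix of norm at most $2$. Hence the zeros of $F_N$ satisfy $|\operatorname{Re}\mu|\le\sigma$.

## III. The fixed-end boundary condition

We begin with the critical gradient of the chain.

**Theorem 1.** *Let $r_c=1/[2\sin(\pi/(N+1))]$. If $r>r_c$, every solution of the nonlinear chain tends exponentially to zero, for all $\epsilon>1/2$ and arbitrary real frequencies. If $r<r_c$, AD fails at $\epsilon=2r_c^2$ for all small $\delta$.*

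*Proof.* Let $c=\cos(\pi/(N+1))$. For $q\ne0$ put $y_j=|p/q|^{j/2}z_j$. The hopping matrix becomes symmetric with largest eigenvalue $\sigma c$ if $s>0$, and antisymmetric if $s<0$. The cubic terms are dissipative, so

$$\tfrac12\tfrac{d}{dt}\|y\|^2\le(\sigma c-a)\|y\|^2.$$

For $q=0$, rapidly growing geometric weights make the hopping arbitrarily small. Thus $a>\sigma c$ implies global exponential decay.

For $a>0$ this condition reads $r^2>\epsilon^2-(2\epsilon-1)^2/(4c^2)$. The right side has maximum $r_c^2$, attained at $\epsilon=2r_c^2$. At this $\epsilon$, with $r<r_c$ and $\delta=0$, the eigenvalue $\sigma c$ exceeds $a$. The instability persists for small $\delta$. ∎

The formula contains the values $0.707$ and $0.8507$ of Ref. [5] and gives the slope $r_c\sim N/2\pi$.

Below $r_c$, the threshold of a long chain is set by the zeros of a modified Bessel function in its order. For $t\ge0$ let

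$$\phi(\zeta)=\sum_{k\ge0}\frac{t^k}{k!\,\Gamma(\zeta+k+1)},\qquad \beta(t)=\sup\big(\{0\}\cup\{\operatorname{Im}\zeta:\phi(\zeta)=0\}\big).$$

For $t>0$ we have $\phi=t^{-\zeta/2}I_\zeta(2\sqrt t)$.

**Theorem 2.** *Fix $\epsilon>1/2$ and $\delta>0$. The equation $\beta(s_*/\delta^2)=a/\delta$ has a unique solution $s_*>0$. There are numbers $s_N\to s_*$ such that, for all large $N$, the chain is in AD exactly when $r^2>\epsilon^2-s_N$. The same holds for the ring in the range $0\le r\le\epsilon$, with its own sequence $s_N\to s_*$. As $\delta\to0$, $s_*\to a^2/4$.*

The series gives

$$\phi(\zeta-1)-t\phi(\zeta+1)=\zeta\phi(\zeta),\qquad \partial_t\phi(\zeta)=\phi(\zeta+1).\tag{6}$$

Also, by dominated convergence,

$$\psi(\zeta):=\Gamma(\zeta+1)\phi(\zeta)=\sum_{k\ge0}\frac{t^k}{k!\,(\zeta+1)_k}\longrightarrow1\tag{7}$$

as $\zeta\to\infty$ in any half-plane $\operatorname{Im}\zeta\ge\eta>0$, locally uniformly in $t$. Each such half-plane therefore contains finitely many zeros. By Hurwitz's theorem $\beta$ is continuous, and $\beta(0)=0$.

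**Lemma 1.** *If $\beta(t)>0$, every zero $\zeta_0$ with $\operatorname{Im}\zeta_0=\beta(t)$ is simple and has $\operatorname{Im}(d\zeta_0/dt)>0$. Moreover, $\liminf_{t\to\infty}\beta(t)/(2\sqrt t)\ge1$.*

*Proof.* Let $t>0$. The function $\phi$ is real entire of order one, and by (7) it is not an exponential. Its Hadamard product over the zeros $\zeta_l$ gives

$$\chi(\zeta):=-\operatorname{Im}\frac{\phi'}{\phi}=\sum_l\frac{\operatorname{Im}(\zeta-\zeta_l)}{|\zeta-\zeta_l|^2}>0\qquad(\operatorname{Im}\zeta>\beta).$$

In this half-plane write

$$Q(\zeta)=\frac{\phi(\zeta+1)}{\phi(\zeta)}=|Q|e^{-i\vartheta},\qquad \vartheta(\zeta)=\int_0^1\chi(\zeta+v)\,dv.$$

Thus $\vartheta$ is the sum of the angles subtended by the segment $[\zeta,\zeta+1]$ at the zeros. By (7), $\vartheta=\arg(\zeta+1)+o(1)$ at infinity in $\operatorname{Im}\zeta\ge\beta+\eta$. We claim that

$$0<\vartheta<2\pi.\tag{8}$$

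Otherwise the set $\{\vartheta\ge2\pi\}$ has a highest point $\zeta_1$. Then $\vartheta(\zeta_1)=2\pi$, and $\vartheta\le2\pi$ on the horizontal line through $\zeta_1$. Choose $\zeta\in[\zeta_1,\zeta_1+1]$ to split the integral of $\chi$ into equal halves. Both $\vartheta(\zeta-1)$ and $\vartheta(\zeta)$ then lie in $[\pi,2\pi]$. But (6) gives

$$\frac{\sin\vartheta(\zeta-1)}{|Q(\zeta-1)|}+t|Q(\zeta)|\sin\vartheta(\zeta)=\operatorname{Im}\zeta>0.$$

This contradiction proves (8).

Now suppose $\beta>0$, and let $\zeta_0$ be a highest zero, of multiplicity $n$. We have $\phi(\zeta_0-1)=t\phi(\zeta_0+1)\ne0$, since otherwise (6) would make every $\zeta_0+j$, $j\ge0$, a zero. Let $\zeta\to\zeta_0$ with $\arg(\zeta-\zeta_0)=\alpha\in(0,\pi)$. Then

$$\vartheta(\zeta)\to n\alpha+\vartheta_+,\qquad \vartheta(\zeta-1)\to n(\pi-\alpha)+\vartheta_-.$$

Here $\vartheta_\pm$ are the contributions of the other zeros. They do not depend on $\alpha$, and they are positive because $\bar\zeta_0$ is a zero. By (8), $n=1$ and $\vartheta_\pm\le\pi$.

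Since $Q(\zeta)Q(\zeta-1)\to1/t>0$, the sum $\pi+\vartheta_++\vartheta_-$ is a multiple of $2\pi$. It must equal $2\pi$, so $0<\vartheta_+<\pi$. The residue $R=\phi(\zeta_0+1)/\phi'(\zeta_0)$ of $Q$ has argument $-\vartheta_+$. By (6), $d\zeta_0/dt=-R$, which has positive imaginary part.

Finally, suppose $\beta(t)\le2b\sqrt t$ along a sequence $t\to\infty$, with $0<b<1$. By (8), the functions $f_t(v)=\sqrt t\,Q(2\sqrt t\,v)$ omit $[0,\infty)$ on $\operatorname{Im}v>b$, so they form a normal family. They satisfy

$$\frac1{f_t(v-1/(2\sqrt t))}-f_t(v)=2v.$$

This excludes the limit $\infty$. A holomorphic limit $f$ would satisfy $(f+v)^2=1+v^2$, which is impossible at the simple zero $v=i$. ∎

*Proof of Theorem 2.* By Lemma 1, $\beta$ is unbounded and is strictly increasing wherever it is positive. Hence $t_*=s_*/\delta^2$ exists and is unique.

Put $t=s/\delta^2$ and $\zeta=i\mu/\delta-(N+1)/2$, so that $\operatorname{Im}\zeta=\operatorname{Re}\mu/\delta$. The characteristic polynomials are real in $\mu$, so it suffices to consider $\operatorname{Re}\zeta\ge-(N+1)/2$. Equation (4) becomes

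$$\frac{F_N}{\Pi_N}=\sum_k\frac{t^k}{k!\,(\zeta+1)_k}\cdot\frac{k!\,c_{N,k}}{\prod_{j=1}^k(\zeta+N+1-j)}.$$

We have $k!\,c_{N,k}\le\frac32\prod_{j=1}^k(N+1-2j)$ and $|\zeta+N+1-j|\ge(N+1-2j)/2$. The second factor is therefore at most $\frac32\,2^k$ in modulus, and it tends to $1$ on bounded sets. For $\operatorname{Im}\zeta\ge\eta$, the first factor is at most $(|t|/\eta)^k/k!$ in modulus, and for $k\ge1$ it vanishes as $\zeta\to\infty$.

Thus $F_N/\Pi_N-\psi\to0$ uniformly in this region, for bounded complex $t$. The same proof applies to $D_N$. It also applies to $P_N$, because $p^N+q^N$ grows at most exponentially, while

$$|\Pi_N|\ge\delta^N\eta^{\lceil N/2\rceil}\prod_{j\le N/2}\frac{N+1-2j}{2}.$$

Take a compact interval of $t\ge0$ that contains $[0,\epsilon^2/\delta^2]$ and has $t_*$ in its interior. Outside a small neighborhood of $t_*$, Hurwitz's theorem shows that for large $N$ all zeros lie below $\operatorname{Im}\zeta=a/\delta$ exactly when $t<t_*$. Inside the neighborhood, only the branches that approximate the highest zeros of $\phi$ at $t_*$ can reach this line. They are simple and converge together with their $t$-derivatives. By Lemma 1 their largest imaginary part increases strictly, so it crosses $a/\delta$ once, at some $t_N\to t_*$. Set $s_N=\delta^2t_N$. For the chain with $s<0$, AD follows from the proof of Theorem 1.

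The zeros of $D_N$ satisfy $\operatorname{Re}\mu\le\sigma$, so in the limit $\beta(t)\le2\sqrt t$. With Lemma 1 this gives $\beta(t)\sim2\sqrt t$. As $\delta\to0$ we have $t_*\to\infty$, and hence $2\sqrt{s_*}\to a$. ∎

## IV. The periodic boundary condition

For $r\ge\epsilon$, the ring can be solved at every size.

**Theorem 3.** *Let $N\ge3$ and $r\ge\epsilon$. The ring is in AD if and only if $\epsilon>1/2$ and*

$$\sum_{0\le k<N/2}\frac{N}{N-k}\binom{N-k}{k}(r^2-\epsilon^2)^k\left[\Pi_{N-2k}(2\epsilon-1)-(2\epsilon)^{N-2k}\right]>0.\tag{9}$$

*For $\epsilon>1/2$ this has the following consequences.*

*(a) AD holds exactly when $\delta$ exceeds a single positive threshold.*

*(b) If $\Pi_N(a)\le(2\epsilon)^N$, there is no AD for any $r\ge\epsilon$. Otherwise the values $r\ge\epsilon$ that give AD form an interval $[\epsilon,r_+)$.*

*(c) AD holds for all $r\ge\epsilon$ if and only if $N$ is even and $\delta\ge2\sqrt{4\epsilon-1}$.*

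For $N=3$, for example, (9) reads $\delta^2>[(3\epsilon-1)^2+3r^2]/(2\epsilon-1)$.

Inequality (9) says $P_N(a)>0$, which is clearly necessary. The difficulty is to exclude nonreal unstable eigenvalues, and this takes two lemmas.

**Lemma 2.** *For $s<0$, the zeros of $F_N$ are simple and purely imaginary. The maxima of $|F_N|$ on the segments between consecutive zeros do not decrease with distance from the origin.*

*Proof.* Put $g=\sqrt{-s}$, $x=2g/\delta$ and $\nu=y-(N+1)/2$, with $y$ real. Then $F_N(i\delta y)=(ig)^N\Delta(y)$, where

$$\Delta=\operatorname{tr}T,\qquad T=A_N\cdots A_1,\qquad A_j=\begin{pmatrix}2(\nu+j)/x&-1\\1&0\end{pmatrix}.$$

Up to constant factors, $\Delta$ and $T_{21}$ are the characteristic polynomials of the Hermitian matrix $\tilde M/(i\delta)$ and of a principal submatrix of order $N-1$. A common real zero would give $1=\det T=-T_{11}^2$. Their zeros therefore interlace strictly. So the zeros of $\Delta$ are real and simple, and $T_{21}$ alternates in sign on them.

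Let $h_j=\sqrt{\pi x/2}\,H^{(1)}_{\nu+j}(x)$. The Bessel recurrence and Wronskian give $(h_{N+1},h_N)^{\mathsf T}=T(h_1,h_0)^{\mathsf T}$ and $\operatorname{Im}(h_0\bar h_1)=1$. For $Z=h_0\bar h_{N+1}-h_1\bar h_N$ it follows that

$$\operatorname{Im}Z=\Delta,\qquad \operatorname{Re}Z=T_{12}|h_0|^2-T_{21}|h_1|^2+(T_{11}-T_{22})\operatorname{Re}(h_0\bar h_1).$$

The Hermitian form on the right has determinant $1-\Delta^2/4$. At a zero of $\Delta$ it is therefore definite, with the sign of $-T_{21}$. Hence $\operatorname{Re}Z$ vanishes between any two consecutive zeros of $\Delta$. Thus $|\Delta|\le|Z|$, with equality somewhere in each such interval.

We next show that the envelope $|Z|$ increases with $|y|$. With primes denoting $\partial_x$,

$$h_j'=\frac{\nu+j+1/2}{x}h_j-h_{j+1},\qquad h_{j+1}'=h_j-\frac{\nu+j+1/2}{x}h_{j+1}.$$

These give $Z'=-(N/x)(h_0\bar h_{N+1}+h_1\bar h_N)$. The large-argument form of the Hankel functions gives $|Z|\to2$ as $x\to\infty$. Consequently

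$$|Z|^2=4+2N\int_x^\infty\left(|h_0h_{N+1}|^2-|h_1h_N|^2\right)\frac{dx'}{x'}.\tag{10}$$

Nicholson's formula [8, §13.73] states that

$$|h_j|^2=\int_{\mathbb R}e^{2(\nu+j)u}\kappa(u)\,du,\qquad \kappa(u)=\frac{2x}{\pi}K_0(2x\sinh|u|)>0.$$

After symmetrization, the bracket in (10) equals

$$\iint\cosh[2y(u+v)]\,\big\{\cosh[(N+1)(u-v)]-\cosh[(N-1)(u-v)]\big\}\,\kappa(u)\kappa(v)\,du\,dv.$$

This is even in $y$ and increasing in $|y|$, so the same holds for $|Z|$. The maximum of $|\Delta|$ on one interval is therefore at most the value of $|Z|$ at a point of equality in any interval farther out. ∎

**Lemma 3.** *Let $r\ge\epsilon$. If $P_N(\mu)=0$ and $\operatorname{Re}\mu>0$, then $P_N(\operatorname{Re}\mu)\le0$.*

*Proof.* By continuity of the zeros we may assume $s<0$. Take the branch of $w=\log F_N(\mu)$ on $\operatorname{Re}\mu>0$ that is real on the positive axis. Since the zeros of $F_N$ are simple and lie on the boundary, this is a Schwarz–Christoffel map [9, Sec. 2]. It sends the half-plane conformally onto the domain $\Omega$ obtained from the strip $|\operatorname{Im}w|<N\pi/2$ by removing the slits

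$$\{\operatorname{Im}w=\pi l,\ \operatorname{Re}w\le\ln m_l\},\qquad l=1-\tfrac N2,\ 2-\tfrac N2,\dots,\tfrac N2-1.$$

Here $m_l=m_{-l}$ are the maxima in Lemma 2, so $m_l$ is nondecreasing in $|l|$.

The function $u(w)=\operatorname{Re}\mu(w)$ is positive and harmonic in $\Omega$. It tends to zero at finite boundary points and as $\operatorname{Re}w\to-\infty$. Since $F_N=\mu^N(1+O(\mu^{-2}))$,

$$u(w)=e^{\operatorname{Re}w/N}\cos(\operatorname{Im}w/N)+o(1)\qquad(\operatorname{Re}w\to+\infty).\tag{11}$$

Let $C=p^N+q^N$, which is positive because $p>|q|$. The given zero corresponds to $w=\ln C+2\pi ik$ for an integer $k$. If $k=0$ it is real and there is nothing to prove. By conjugation assume $k\ge1$.

Consider the reflection $w^*=\bar w+2\pi ik$ on $\Omega_+=\Omega\cap\{\operatorname{Im}w>\pi k\}$. It satisfies $|\operatorname{Im}w^*|<\operatorname{Im}w$. If $w^*$ lay on slit $l$, then $w$ would lie on slit $2k-l$, which reaches at least as far to the right. Hence $w^*\in\Omega$.

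The harmonic function $u(w)-u(w^*)$ has nonpositive upper limit at every finite boundary point of $\Omega_+$ and as $\operatorname{Re}w\to-\infty$. By (11) the same holds as $\operatorname{Re}w\to+\infty$. The maximum principle gives

$$\operatorname{Re}\mu=u(\ln C+2\pi ik)\le u(\ln C).$$

The right side is a positive zero of $P_N$, and $P_N$ increases on the positive axis by (5). ∎

*Proof of Theorem 3.* Suppose $a>0$ and $P_N(a)>0$. An eigenvalue with $\operatorname{Re}\mu\ge a$ would give $P_N(a)\le P_N(\operatorname{Re}\mu)\le0$, so there is none. This proves the criterion.

By (2), $P_N(a)$ is negative at $\delta=0$ and increases strictly to infinity with $\delta$. This gives (a).

Let $\rho_m=\Pi_m(a)/(2\epsilon)^m$. Then $\rho_0=1$, $\rho_1<1$, and $\rho_{m+2}/\rho_m$ increases strictly with $m$. So if $\rho_m\ge1$ for some $m\ge2$, all later terms of that parity exceed $1$. In (9), viewed as a polynomial in $r^2-\epsilon^2$, every positive coefficient therefore has lower degree than every negative one. If $\rho_N\le1$, there is no positive coefficient. Descartes' rule of signs now gives (b).

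Inequality (9) holds for all $r\ge\epsilon$ exactly when no coefficient is negative. This means that $N$ is even and $\rho_2\ge1$, which is (c). ∎

We can now describe a long ring over the whole range of $r$.

**Theorem 4.** *Fix $\epsilon>1/2$ and $\delta>0$. For all large $N$, the ring is in AD exactly when*

$$\epsilon^2-s_N<r^2<r_+^2.$$

*In the case of Theorem 3(c), $r_+=\infty$. Otherwise $r_+\sim N\delta/(4\sin\theta_*)$ along each parity of $N$, where $\theta_*$ is the unique root in $(0,\pi/2)$ of*

$$\frac{E(2a\theta/\delta)}{\cos\theta}-E\!\left(\frac{4\epsilon\sin\theta}{\delta}\right)=0,\tag{12}$$

*with $E=\cosh$ for even $N$ and $E=\sinh$ for odd $N$.*

*Proof.* The interval follows from Theorems 2 and 3. With $g=\sqrt{r^2-\epsilon^2}$ and $\tau=N/(2g)$, equation (5) reads

$$\frac{P_N(a)}{2g^N}=\sum_{\substack{1\le m\le N\\ m\equiv N\ (\mathrm{mod}\ 2)}}\frac{\tau^m}{m!}\left[\Pi_m(a)-(2\epsilon)^m\right]\prod_{j=1}^{m-1}\left(1+\frac{m-2j}{N}\right).$$

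The product lies in $(0,1]$ and tends to $1$. For $\tau=(2/\delta)\sin\theta<2/\delta$, dominated convergence and the hypergeometric sums [10, 15.1.16 and 15.1.18] show that the limit is the left side of (12).

As a series in $\tau$, this limit starts with a negative coefficient and has at most one change of sign. It tends to $+\infty$ as $\theta\to\pi/2$. It therefore has exactly one root and changes sign there. By Theorem 3(b), $N/(2r_+)\to(2/\delta)\sin\theta_*$. ∎

We turn to the optimal gradient. Fix $\epsilon>1/2$, and let $\delta_c(N,r)$ be the infimum of the steps $\delta$ that give AD in the ring. Let $\xi(\mu)$ be the root of $\xi^2-\mu\xi+s=0$ of larger modulus, and put

$$r_o=\sqrt{\epsilon-\tfrac14},\qquad U_L(\mu)=\int_{-1/2}^{1/2}\ln|\xi(\mu+iLv)|\,dv.$$

Note that $r_o<\epsilon$, and that $r\ge r_o$ is equivalent to $\sigma\le a$.

The level curves of $|\xi|$ are ellipses with foci $\pm2\sqrt s$. So for $r\ge r_o$ and $\operatorname{Re}\mu\ge a$, the modulus $|\xi|$ increases with both $\operatorname{Re}\mu$ and $|\operatorname{Im}\mu|$. It follows that $U_L(\mu)\ge U_L(a)$ there, and that $U_L(a)$ increases strictly to infinity with $L$. Since $\xi(a)<\xi(2\epsilon)=p$, the equation

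$$U_W(a)=\ln(\epsilon+r)\tag{13}$$

has a unique solution $W(r)>0$, continuous on $[r_o,\infty)$.

**Theorem 5.** *Let $N\to\infty$.*

*(a) For $r<r_o$, $N\delta_c(N,r)\to\infty$.*

*(b) For $r>r_o$ and $N\delta_N\to L\in[0,\infty]$, AD eventually holds if $L>W(r)$ and eventually fails if $L<W(r)$. In particular, $N\delta_c(N,r)\to W(r)$.*

*(c) $W$ is strictly increasing, and $N\inf_r\delta_c(N,r)\to W(r_o)$. Every sequence $r_N$ with $\delta_c(N,r_N)/\inf_r\delta_c(N,r)\to1$ tends to $r_o$.*

*Proof.* Consider any sequence with $r_N\to r$ and $N\delta_N\to L<\infty$. We count closed walks, as in Ref. [11]. A walk of fixed length cannot wind around a long ring, and only a bounded number of starting sites see the frequency jump between sites $N$ and $1$. Hence

$$\frac1N\operatorname{tr}M^n\to\int_{-1/2}^{1/2}\sum_k\frac{n!\,s^k(iLv)^{n-2k}}{k!^2(n-2k)!}\,dv,$$

and the same holds for $\tilde M$. The matrices are uniformly bounded. For large $|\mu|$, both $P_N'/(NP_N)$ and $F_N'/(NF_N)$ therefore tend to

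$$G(\mu)=\int_{-1/2}^{1/2}\frac{dv}{\sqrt{(\mu+iLv)^2-4s}}.$$

These logarithmic derivatives are bounded by the inverse distance to the zeros. The bound on the zeros of $F_N$ in Sec. II, Vitali's theorem and integration give

$$\frac1N\ln|F_N|\to U_L\quad\text{locally uniformly in }\operatorname{Re}\mu>\sigma.\tag{14}$$

*Necessity.* Suppose AD holds along the sequence. Then $P_N$ has no zeros in $\operatorname{Re}\mu>a$, so by Vitali's theorem $G$ extends holomorphically to that half-plane. If $\sigma>a$ this is impossible, because $G'$ is unbounded as $\mu\to\sigma+iL/2$ from the right. Hence $r\ge r_o$.

Moreover, $P_N(a')>0$ for every $a'>a$, and $(p^N+q^N)^{1/N}\to\epsilon+r$. By (14), $U_L(a')\ge\ln(\epsilon+r)$. Letting $a'\downarrow a$, we obtain

$$r\ge r_o\quad\text{and}\quad L\ge W(r).\tag{15}$$

This proves (a) and the failure of AD in (b).

*Sufficiency.* Let $r>r_o$ and $W(r)<L<\infty$. Then $U_L(\mu)\ge U_L(a)>\ln p$ on $\operatorname{Re}\mu\ge a$. The spectra are bounded, so (14) excludes solutions of $F_N=p^N+q^N$ there for large $N$.

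For $L=\infty$ and $r\ge\epsilon$, use Theorem 3(a). For $L=\infty$ and $r<\epsilon$, factoring out the diagonal of $\mu-\tilde M$ gives $|F_N|\ge(1-\sigma/a)^N|\Pi_N|$. Since $|\Pi_N|^{1/N}\to\infty$ uniformly on $\operatorname{Re}\mu\ge a$, AD follows. This completes (b).

*Monotonicity.* For $r>r_o$, the quadratic equation gives

$$\partial_s\ln\xi=-\frac1{\xi^2-s}=\partial_\mu\frac1\xi.$$

Let $\xi_+=\xi(a+iL/2)$. Then $(1-s/|\xi_+|^2)\operatorname{Im}\xi_+=L/2$, and so

$$\partial_sU_L(a)=\frac1{iL}\left(\frac1{\xi_+}-\frac1{\bar\xi_+}\right)=-\frac1{|\xi_+|^2-s}.$$

Using $p=\xi(2\epsilon)$, we obtain

$$\partial_s\left[U_L(a)-\ln p\right]=\frac1{p^2-s}-\frac1{|\xi_+|^2-s}.$$

At $L=W$, the integrand of $U_W(a)$ has mean $\ln p$ and maximum $\ln|\xi_+|$, so $|\xi_+|>p$. Since $p^2-s=2rp>0$, the derivative is positive. Thus $W$ decreases with $s$ and increases with $r$.

*The optimum.* By (b) and continuity, $\limsup N\inf_r\delta_c\le W(r_o)$. Take any sequence of AD points $(r_N,\delta_N)$ with $N\delta_N\to L\le W(r_o)$. By Theorem 3(b), AD persists when $r_N$ is replaced by $\min(r_N,\epsilon)$. Every limit point $r$ of this bounded sequence satisfies (15). Strict monotonicity forces $r=r_o$ and $L=W(r_o)$. Since $r_o<\epsilon$, also $r_N\to r_o$. This proves (c). ∎

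The value $r_o$ has a simple meaning. The condition $\sigma=a$ is the border between absolute and convective instability [12] in the homogeneous array. Below $r_o$, no bounded frequency spread can stabilize a long ring. Above $r_o$, disturbances persist only by circulating, and (13) balances their gain and loss over one circuit.

The advantage of the optimum grows with $\epsilon$. At $r=r_o$, equation (13) becomes

$$\int_{-1/2}^{1/2}\operatorname{Re}\operatorname{arccosh}(1+iWv/a)\,dv=\operatorname{arccosh}(1+1/a).$$

Multiply by $\sqrt a$ and let $a\to\infty$ at fixed $W$. The two sides tend to $\sqrt{2W}/3$ and $\sqrt2$. Since the left side is increasing in $W$, this gives $W(r_o)\to9$.

For one-way coupling, $r=\epsilon$, we have $\xi(\mu)=\mu$. The same comparison on the scale $W\propto\sqrt a$ gives $W(\epsilon)\sim\sqrt{48\epsilon}$. This agrees to leading order with the curve $W^2=12(4\epsilon-1)$ proposed in Ref. [6] for uniformly distributed random frequencies.

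## Conclusion

For rings of every size with $r\ge\epsilon$, AD is decided by inequality (9). In this range the AD domain contracts as $r$ grows, and its survival at large $r$ depends on the parity of $N$. In long arrays the gradients that give AD form one interval. For the ring, the gradient that needs the least mismatch tends to $\sqrt{\epsilon-1/4}$. For the chain, every gradient above $1/[2\sin(\pi/(N+1))]$ gives global death for all $\epsilon>1/2$ and all frequencies.

The interval structure for $r<\epsilon$ is proved only for sufficiently large $N$. Apart from Theorem 1, the results concern linear stability. Our optimum and $r_+$ are defined at fixed parameters, whereas Ref. [5] defines its ring quantities through areas in a finite parameter window.

## References

[1] G. Saxena, A. Prasad and R. Ramaswamy, Phys. Rep. **521**, 205 (2012).

[2] D. G. Aronson, G. B. Ermentrout and N. Kopell, Physica D **41**, 403 (1990); G. B. Ermentrout, Physica D **41**, 219 (1990); R. E. Mirollo and S. H. Strogatz, J. Stat. Phys. **60**, 245 (1990).

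[3] L. Rubchinsky and M. Sushchik, Phys. Rev. E **62**, 6440 (2000); J. Yang, Phys. Rev. E **76**, 016204 (2007); Y. Wu, W. Liu, J. Xiao, W. Zou and J. Kurths, Phys. Rev. E **85**, 056211 (2012).

[4] W. Zou, C. Yao and M. Zhan, Phys. Rev. E **82**, 056203 (2010).

[5] W. Liu, J. Xiao, L. Li, Y. Wu and M. Lu, *Effects of gradient coupling on amplitude death in nonidentical oscillators*, arXiv:1101.1127.

[6] J.-W. Ryu et al., *Amplitude death in a ring of nonidentical nonlinear oscillators with unidirectional coupling*, arXiv:1708.04736.

[7] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996); I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. **80**, 2897 (1998).

[8] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944).

[9] A. Eremenko and P. Yuditskii, *Comb functions*, arXiv:1109.1464.

[10] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (National Bureau of Standards, 1964).

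[11] M. Kac, W. L. Murdock and G. Szegő, J. Rational Mech. Anal. **2**, 767 (1953).

[12] P. Huerre and P. A. Monkewitz, Annu. Rev. Fluid Mech. **22**, 473 (1990).
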